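\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathrm A}
\newcommand{\dd}{\mathrm d}
\newcommand{\DD}{\mathrm D}
\newcommand{\ii}{\mathrm i}
\newcommand{\z}[1]{z^{(#1)}}
\newcommand{\x}[1]{x^{(#1)}}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{Parafermionic $\A_n$ Selberg integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the $\A_n$ Selberg integral with a level-$\ell$ parafermionic
correlation function in the integrand, for all $n$ and $\ell$. We also reduce
its complex analogue, the Coulomb integral of para-Toda field theory, to that of
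ordinary Toda theory. This extends the work of Bershtein, Fateev and Litvinov
from $\A_1$ to arbitrary rank.
\end{abstract}

\maketitle

\section{Introduction}

One of the standard forms of Selberg's integral \cite{Selberg} is the
following generalisation of Cauchy's beta integral:
\begin{multline}\label{Eq_Selberg}
\frac{1}{k!}\int\prod_{i=1}^k z_i^{-\alpha}(1-z_i)^{-\beta}
\prod_{i<j}|z_i-z_j|^{2\gamma}\prod_{i=1}^k\frac{\dd z_i}{2\pi\ii}\\
=\prod_{j=1}^k\frac{\Gamma(j\gamma)\Gamma(\alpha+\beta-1-(k+j-2)\gamma)}
{\Gamma(\gamma)\Gamma(\alpha-(j-1)\gamma)\Gamma(\beta-(j-1)\gamma)}.
\end{multline}
Here the $z_i$ run up a vertical line between $0$ and $1$, $\Re\gamma>0$, and
$\Re(\alpha+\beta)$ is large. The analogous integral over $\mathbb C^k$
\cite{AomotoC,DF} gives the residues of the three-point function of Liouville
theory.

Two extensions of these integrals concern us. The first replaces $\A_1$ by
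$\A_n$. The $\A_n$ Selberg integral is due to Tarasov and Varchenko \cite{TV}
for $n=2$ and to Warnaar \cite{Warnaar} in general. Fateev and Litvinov
\cite{FL} evaluated its complex analogue, and from it obtained the three-point
function of Toda theory with one semi-degenerate field. The second extension is
due to Bershtein, Fateev and Litvinov (BFL) \cite{BFL}. They inserted a
correlation function of $\mathbb Z_\ell$ parafermions and three spin fields into
Selberg's integral, proved that the result is still a product of gamma
functions, and used this to find the three-point function of parafermionic
Liouville theory. Closely related $\A_1$ evaluations are Zhou's multi-component
Baker--Forrester identity \cite{Zhou} and the integrals of Bershtein, Feigin and
Trufanov \cite{BFT}.

The two field theories have a common generalisation, para-Toda theory
\cite{LNW}, built on Gepner's parafermions \cite{Gepner} for
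$\mathfrak{sl}_{n+1}$ at level $\ell$. It is the proposed AGT partner of
$\mathrm{SU}(n+1)$ gauge theory on $\mathbb C^2/\mathbb Z_\ell$ \cite{BF,NT}.
Itoyama, Oota and Yoshioka \cite{IOY} obtained its screening operators from the
$q$-deformed $W$-algebra at a root of unity. To our knowledge, however, the
corresponding Selberg integral has not been evaluated when both $n$ and $\ell$
exceed $1$. This is the problem we solve.

Let $A,B\in\mathbb Z^{n+1}$ satisfy $A_r\geq B_r$ for $1\leq r\leq n$, and put
\[
m_r:=A_r-B_r,\quad k_r:=m_1+\dots+m_r\quad(1\leq r\leq n),\qquad
\sigma:=\sum_{i=1}^{n+1}(B_i-A_i).
\]
We also set $k_0:=0$, $m_{n+1}:=-k_n$ and $K:=k_1+\dots+k_n$. To the $r$th node
of the Dynkin diagram we attach variables $\z r=(\z r_1,\dots,\z r_{k_r})$, and
we define
\[
\varphi_{A,B}(z):=
\frac{\prod_{r=1}^n\Big(\prod_{i\neq j}\big(\z r_i-\z r_j\big)
\prod_i\big(\z r_i\big)^{A_{r+1}-A_r}\Big)}
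{\prod_{r=1}^{n-1}\prod_{i,j}\big(\z{r+1}_j-\z r_i\big)}.
\]
Fix a level $\ell\geq1$. For an integer $C$ and a \emph{colour}
$c\in\{0,\dots,\ell-1\}$ let $C^c:=\ce{(C-c)/\ell}$, so that $\sum_cC^c=C$.
Applied entrywise, this splits $(A,B)$ into $\ell$ pairs $(A^c,B^c)$. We write
$m_{r,c}$, $k_{r,c}$ and $\sigma_c$ for the integers attached to $(A^c,B^c)$,
and call $(A,B)$ \emph{admissible} if $\sigma_c\in\{0,1\}$ for all $c$. The
\emph{parafermionic function} of an admissible pair is
\begin{equation}\label{Eq_R}
R_{A,B}(z):=\sum\,\prod_{c=0}^{\ell-1}\bigg(
\varphi_{A^c,B^c}\big(\z{1,c},\dots,\z{n,c}\big)
\prod_i\big(1-\z{n,c}_i\big)^{\sigma_c}\bigg),
\end{equation}
where the sum is over all ways to split each $\z r$ into subsets
$\z{r,0},\dots,\z{r,\ell-1}$ of sizes $k_{r,0},\dots,k_{r,\ell-1}$.

The meaning of \eqref{Eq_R}, which the proofs do not use, is as follows. By the
Frenkel--Kac construction \cite{FK}, the $c$th factor is a correlation function
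of simple root currents at level one. The sum is therefore a correlation
function at level $\ell$, as in \cite{CGT} for $\A_1$. The vectors $A$ and $B$
label arbitrary extremal weight vectors at $0$ and $\infty$, the field at $1$ is
a $\sigma$th symmetric power, and admissibility is the fusion rule. For $n=1$,
$A=(0,a)$ and $B=(-k,k+a+\sigma)$, the functions $R_{A,B}$ include, up to
normalisation, the polynomials of BFL with spin fields $a$ at $0$ and $\sigma$
at $1$. For $n\geq2$ they have poles in general. For example, if $n=2$,
$\ell=k$, $A=0$ and $B=(-k,0,k)$, then $R_{A,B}$ is $k!$ times the permanent of
the Cauchy matrix $\big(1/(\z2_j-\z1_i)\big)$.

Now let $\alpha=(\alpha_1,\dots,\alpha_n)$, $\beta_1=\dots=\beta_{n-1}:=0$,
$\beta_n:=\beta$ and
\[
\Phi(z):=\prod_{r=1}^n\bigg(\prod_{i<j}\big|\z r_i-\z r_j\big|^{2\gamma}
\prod_i\big(\z r_i\big)^{-\alpha_r}\big(1-\z r_i\big)^{-\beta_r}\bigg)
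\prod_{r=1}^{n-1}\prod_{i,j}\big(\z{r+1}_j-\z r_i\big)^{-\gamma},
\]
with principal branches. Fix $0<\rho_1<\dots<\rho_n<1$, let $\mathcal L$ be the
product of the upward lines $\Re\z r_i=\rho_r$, and put
$\DD z:=\prod_r\frac1{k_r!}\prod_i\frac{\dd\z r_i}{2\pi\ii}$. With
$\alpha_{r,s}:=\alpha_r+\dots+\alpha_s$, define
\begin{align}\label{Eq_S}
S_{A,B}(\alpha,\beta;\gamma)&:=
\frac{\prod_{r=1}^n\prod_{j=1}^{m_r}\Gamma(j\gamma+\ce{j/\ell})}
{\Gamma(1+\gamma)^K\prod_{j=1}^{k_n}
\Gamma\big(\beta-(j-1)\gamma+1-\ce{(\sigma+j)/\ell}\big)}\\
&\quad\times\prod_{1\leq r\leq s\leq n}\prod_{j=1}^{m_r}
\frac{\Gamma\big(\alpha_{r,s}+\beta_s+(m_{s+1}+s-r-j+2)\gamma
+\big\lceil\frac{A_r-B_{s+1}-j+1}{\ell}\big\rceil\big)}
{\Gamma\big(\alpha_{r,s}+(s-r-j+1)\gamma
+\big\lceil\frac{A_r-A_{s+1}-j+1}{\ell}\big\rceil\big)}.\notag
\end{align}

\begin{theorem}[Parafermionic $\A_n$ Selberg integral]\label{Thm_main}
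Let $n,\ell\geq1$ and let $(A,B)$ be admissible. If $\Re\gamma>0$ and
$\Re\alpha_1,\dots,\Re\alpha_n$ are sufficiently large, then
\begin{equation}\label{Eq_main}
\int_{\mathcal L}\Phi(z)R_{A,B}(z)\,\DD z=S_{A,B}(\alpha,\beta;\gamma).
\end{equation}
\end{theorem}

For $n=1$ this is the BFL integral, taken along a vertical line instead of
$[0,1]$. For $\ell=1$, $A=0$ and $\sigma=0$, the factor $R_{A,B}$ just raises
$\gamma$ by one. Hence $\int_{\mathcal L}\Phi\,\DD z$ equals
\begin{align}\label{Eq_S0}
S_0(\alpha,\beta;\gamma)&:=
\frac{\prod_{r=1}^n\prod_{j=1}^{m_r}\Gamma(j\gamma)}
{\Gamma(\gamma)^K\prod_{j=1}^{k_n}\Gamma(\beta-(j-1)\gamma)}\\
&\quad\times\prod_{1\leq r\leq s\leq n}\prod_{j=1}^{m_r}
\frac{\Gamma(\alpha_{r,s}+\beta_s+(m_{s+1}+s-r-j+2)\gamma+r-s-1)}
{\Gamma(\alpha_{r,s}+(s-r-j+1)\gamma+r-s)},\notag
\end{align}
which is the vertical-line form of the $\A_n$ Selberg integral.

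In para-Toda theory one integrates over $\mathbb C^K$. Write $|\Phi|^2$ for
$\Phi$ with every factor $u^e$ replaced by $|u|^{2e}$, put
$\DD^2z:=\prod_r\frac1{k_r!}\prod_i\frac{\dd^2\z r_i}{\pi}$, and for
$F\in\{1,R_{A,B}\}$ let
\begin{equation}\label{Eq_J}
J(F):=\bigg[\int_{\mathbb C^K}|\Phi(z)|^2|F(z)|^2
\prod_{r,i}\big(1+|\z r_i|^2\big)^{-\zeta}\,\DD^2z\bigg]_{\zeta=0}.
\end{equation}
We show in Lemma~\ref{Lem_cont} that the integral converges on an open set of
parameters and continues meromorphically, with no pole along $\zeta=0$. Thus
$J(F)$ is a meromorphic function of $(\alpha,\beta,\gamma)$.

\begin{theorem}[Complex parafermionic $\A_n$ Selberg integral]\label{Thm_complex}
For admissible $(A,B)$,
\[
J(R_{A,B})=
\bigg(\frac{S_{A,B}(\alpha,\beta;\gamma)}{S_0(\alpha,\beta;\gamma)}\bigg)^2J(1).
\]
\end{theorem}

Here $S_{A,B}/S_0$ is a ratio of products of linear factors, and $J(1)$ is the
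Coulomb integral of Toda theory. Let a superscript $\mathbb C$ indicate that
each $\Gamma(x)$ is replaced by $\Gamma(x)/\Gamma(1-x)$. The evaluation of
Fateev and Litvinov \cite{FL} then reads $J(1)=S_0^{\mathbb C}$, and
Theorem~\ref{Thm_complex} turns it into
\begin{equation}\label{Eq_closed}
J(R_{A,B})=S^{\mathbb C}_{A,B}(\alpha,\beta;\gamma).
\end{equation}
Formula \eqref{Eq_closed} is the only statement here that depends on \cite{FL}.
Coulomb integrals describe the residues of a three-point function, and we make
no claim about its values away from these poles.

Section~\ref{Sec_prelim} collects what we need about Macdonald polynomials. In
Section~\ref{Sec_R} we show that $R_{A,B}$ is the average of a single product
over the sheets of the covering $z=x^\ell$. This identifies \eqref{Eq_main}, at
a lattice of values of $\alpha$, with a root-of-unity limit of the kind
introduced by Uglov \cite{Uglov} and applied to screening operators in
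\cite{IOY}. Theorem~\ref{Thm_main} is deduced in Section~\ref{Sec_main}. In
Section~\ref{Sec_complex} we show that integration by parts reduces $R_{A,B}$ to
a constant, and obtain Theorem~\ref{Thm_complex}.

\section{Preliminaries}\label{Sec_prelim}

We write $(a;q)_\infty:=\prod_{i\geq0}(1-aq^i)$ and
$\Delta(x):=\prod_{i<j}(x_i-x_j)$. The operator $\Sym$ is the sum over
$\mathfrak S_{k_1}\times\dots\times\mathfrak S_{k_n}$, permuting the variables
within each node.

\subsection{Macdonald polynomials}

For $|q|,|t|<1$ and $x=(x_1,\dots,x_k)$, let
\[
W(x):=\prod_{i\neq j}\frac{(x_i/x_j;q)_\infty}{(tx_i/x_j;q)_\infty},\qquad
\Pi(x,y):=\prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}.
\]
The Cauchy identity, the orthogonality and the norm of the Macdonald polynomials
\cite[VI, (4.13), (9.5) and \S9, Example~1]{Macdonald} combine to give
\begin{equation}\label{Eq_lift}
\frac1{k!}\oint P_\lambda(x^{-1})\Pi(x,y)W(x)
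\prod_{i=1}^k\frac{\dd x_i}{2\pi\ii x_i}
=P_\lambda(y)\prod_{i=1}^k
\frac{(t;q)_\infty(q^{\lambda_i+1}t^{k-i};q)_\infty}
{(q;q)_\infty(q^{\lambda_i}t^{k-i+1};q)_\infty}.
\end{equation}
Here $\lambda$ has at most $k$ parts and the $x_i$ run over a circle about $0$
on which $|x_iy_j|<1$. Under the specialisation
$p_r(y)\mapsto(1-b^r)/(1-t^r)$ of the power sums, $\Pi(x,y)$ becomes
$\prod_i(bx_i;q)_\infty/(x_i;q)_\infty$, and by \cite[VI, (6.17)]{Macdonald},
\begin{equation}\label{Eq_spec}
P_\lambda(y)\mapsto\prod_{(i,j)\in\lambda}
\frac{t^{i-1}-bq^{j-1}}{1-q^{\lambda_i-j}t^{\lambda'_j-i+1}}.
\end{equation}

We iterate \eqref{Eq_lift} along the Dynkin diagram, as in the integral
representation of Awata, Odake and Shiraishi \cite{AOS}. For integers
$a_1,\dots,a_n\geq0$ let
\[
Z:=\oint\prod_{r=1}^n\Big(W\big(\x r\big)\prod_i\big(\x r_i\big)^{-a_r-1}\Big)
\prod_{r=1}^{n-1}\Pi\big(\x r,1/\x{r+1}\big)
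\prod_i\frac{(b\x n_i;q)_\infty}{(\x n_i;q)_\infty}\,\DD x,
\]
where $|\x r_i|=\rho_r^{1/\ell}$. Put $a_{r,s}:=a_r+\dots+a_s$, with
$a_{r,r-1}:=0$.

\begin{proposition}\label{Prop_Z}
Let $\lambda$ be the partition having $a_s$ columns of height $k_s$ for each
$s$, and let $n(\lambda):=\sum_i(i-1)\lambda_i$. Then
\begin{equation}\label{Eq_Z}
Z=t^{n(\lambda)}\prod_{r=1}^n\prod_{i=k_{r-1}+1}^{k_r}\bigg(
\frac{(bt^{1-i};q)_\infty}{(bq^{a_{r,n}}t^{1-i};q)_\infty}
\prod_{s=r}^n\frac{(t;q)_\infty(q^{a_{r,s}+1}t^{k_s-i};q)_\infty}
{(q;q)_\infty(q^{a_{r,s-1}}t^{k_s-i+1};q)_\infty}\bigg).
\end{equation}
\end{proposition}

\begin{proof}
Multiplication by $(x_1\cdots x_k)^a$ adds $a$ to each of the $k$ parts of the
partition indexing a Macdonald polynomial in $k$ variables. We may therefore
integrate over $\x1,\dots,\x n$ in turn by \eqref{Eq_lift}. At step $s$ the
partition has $i$th part $a_{r,s}$ for $k_{r-1}<i\leq k_r$ and $r\leq s$. The
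last step leaves the product \eqref{Eq_spec}. For $k_{r-1}<i\leq k_r$, row $i$
contributes
$t^{(i-1)\lambda_i}(bt^{1-i};q)_\infty/(bq^{a_{r,n}}t^{1-i};q)_\infty$ to the
numerator of that product and
\[
\prod_{s=r}^n\frac{(q^{a_{r,s-1}}t^{k_s-i+1};q)_\infty}
{(q^{a_{r,s}}t^{k_s-i+1};q)_\infty}
\]
to its denominator. Multiplying by the constants from \eqref{Eq_lift} gives
\eqref{Eq_Z}.
\end{proof}

\subsection{Limits at a root of unity}

Let $\omega:=e^{2\pi\ii/\ell}$, $q:=\omega e^{-\varepsilon}$ and
$Q:=q^\ell\in(0,1)$, and let $\varepsilon\downarrow0$. We use two classical
limits, see \cite[Chapter~1]{GR}. First,
$(Q^\gamma y;Q)_\infty/(y;Q)_\infty\to(1-y)^{-\gamma}$ locally uniformly for
$y\notin[1,\infty)$. Second,
$(1-Q)^{1-u}(Q;Q)_\infty/(Q^u;Q)_\infty\to\Gamma(u)$. Since
$(y;q)_\infty=\prod_{h=0}^{\ell-1}(q^hy;Q)_\infty$, the first limit gives
\begin{equation}\label{Eq_lim1}
\frac{(Q^\gamma y;q)_\infty}{(y;q)_\infty}\to(1-y^\ell)^{-\gamma}
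\end{equation}
locally uniformly for $|y|\leq1$, $y^\ell\neq1$. For $e\in\mathbb Z$ the two
limits together give
\begin{equation}\label{Eq_lim2}
\frac{(q^eQ^u;q)_\infty}{(q^eQ^v;q)_\infty}\sim
\big(\ell(1-Q)\big)^{v-u}\,\frac{\Gamma(v+\ce{e/\ell})}{\Gamma(u+\ce{e/\ell})},
\end{equation}
provided that $u,v$ are real and both gamma functions are finite. Finally,
\begin{equation}\label{Eq_bound}
\bigg|\frac{(y;q)_\infty}{(Q^\gamma y;q)_\infty}\bigg|\leq2^{\ell\ce\gamma}
\qquad(\gamma>0,\ |y|\leq1).
\end{equation}
Indeed, $|1-y|/|1-Q^\gamma y|\leq(1+|y|)/(1+Q^\gamma|y|)$, so each of the $\ell$
ratios with base $Q$ is bounded by
$(-1;Q)_\infty/(-Q^\gamma;Q)_\infty\leq2^{\ce\gamma}$.

\section{The parafermionic functions}\label{Sec_R}

\subsection{Strings}

For $1\leq r\leq n$ and $B_r\leq p<A_r$, define
\[
E^A_{r,p}(u_r,\dots,u_n):=u_r^{A_r-1-p}\prod_{s=r}^nu_s^{A_{s+1}-A_s}
\prod_{s=r}^{n-1}\frac1{u_{s+1}-u_s}.
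\]
Exactly $k_s$ of the pairs $(r,p)$ have $r\leq s$. We may thus distribute the
variables among these functions so that each is used once, with $u_s$ taken from
node $s$. We claim that then
\begin{equation}\label{Eq_strings}
\varphi_{A,B}(z)=\pm\Sym\Big(\Delta\big(\z n\big)\prod_{(r,p)}E^A_{r,p}\Big).
\end{equation}
To see this, let $\z0$ be empty and let $C_r$ be the $k_r\times k_r$ determinant
whose $j$th row has the entries $1/(\z r_j-\z{r-1}_i)$ for $1\leq i\leq k_{r-1}$
and $(\z r_j)^e$ for $0\leq e<m_r$. By the Cauchy--Vandermonde evaluation,
\[
C_r=\pm\frac{\Delta(\z{r-1})\Delta(\z r)}{\prod_{i,j}(\z r_j-\z{r-1}_i)}.
\]
Apart from its monomial factor, $\varphi_{A,B}$ is therefore
$\pm C_1\cdots C_n\Delta(\z n)$. Expand $C_1,\dots,C_n$ in turn as sums over
permutations. The sign of each permutation is absorbed by the next factor, which
is antisymmetric in the same variables. This proves \eqref{Eq_strings}.

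\subsection{The covering formula}

Put $\z r_i=(\x r_i)^\ell$, and let $\Av$ denote the average over
multiplication of the $\x r_i$ by independent $\ell$th roots of unity. Let
$f(x):=\prod_{h=1}^\sigma(1-\omega^{-h}x)$. Note that $0\leq\sigma\leq\ell$ for
an admissible pair.

\begin{proposition}\label{Prop_cover}
For each admissible $(A,B)$ there is a constant $\kappa\neq0$ such that
\begin{equation}\label{Eq_cover}
\Av\Big(\varphi_{A,B}(x)\prod_if\big(\x n_i\big)\prod_{r,i}\x r_i\Big)
=\kappa\,R_{A,B}(z)\prod_{r,i}\z r_i.
\end{equation}
\end{proposition}

\begin{proof}
Adding $1$ to all entries of $A$ and $B$ leaves $\varphi_{A,B}$ unchanged and
permutes the factors in \eqref{Eq_R} cyclically. We may thus assume that
$A_{n+1}=0$, so that $B_{n+1}=k_n+\sigma$.

Insert \eqref{Eq_strings} on the left of \eqref{Eq_cover}. For $e\in\mathbb Z$,
$X=x^\ell$ and $Y=y^\ell$, summing a geometric series gives
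\[
\Av_x\frac{x^{e+1}}{y-x}=y^e\,\frac{X\,(X/Y)^{\fl{e/\ell}}}{Y-X}.
\]
We apply this to the variables $x_r,\dots,x_{n-1}$ of $E^A_{r,p}$, in that
order. The exponent at node $s$ is $e=A_{s+1}-1-p$. If $p=\ell h+c$ with $c$ a
colour, then $\fl{e/\ell}=A^c_{s+1}-1-h$. Hence
\[
\Av_{x_r,\dots,x_{n-1}}\big(x_r\cdots x_nE^A_{r,p}(x_r,\dots,x_n)\big)
=x_n^{-c}\,z_r\cdots z_nE^{A^c}_{r,h}(z_r,\dots,z_n).
\]
Moreover, $B_r\leq p<A_r$ is equivalent to $B^c_r\leq h<A^c_r$. The functions of
colour $c$ are thus exactly those that occur in \eqref{Eq_strings} for
$(A^c,B^c)$.

It remains to average over the last node. Call its variables $x_i$ and their
colours $c_i$; colour $c$ occurs $k_{n,c}$ times. Write a polynomial as
$g(x)=\sum_cx^cg_c(x^\ell)$, so that $\Av(x^{-c}g(x))=g_c(z)$, and let
$L_i(g):=g_{c_i}(z_i)$. Then
\begin{equation}\label{Eq_last}
\Av\Big(\Delta(x)\prod_ix_i^{-c_i}f(x_i)\Big)
=\pm\det_{1\leq i,j\leq k_n}\big(L_i(x^{j-1}f)\big).
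\end{equation}
Let $V$ be the space of polynomials of degree less than $k_n+\sigma$. The
polynomials $x^{j-1}f$ form a basis of the common kernel in $V$ of the
independent functionals
\[
M_h(g):=g(\omega^h)=\sum_c\omega^{hc}g_c(1)\qquad(1\leq h\leq\sigma).
\]
So \eqref{Eq_last} is a nonzero constant times the determinant of
$L_1,\dots,L_{k_n},M_1,\dots,M_\sigma$ on the monomial basis of $V$.

Expand this determinant multilinearly in the $M_h$. We obtain a sum over sets
$T$ of $\sigma$ colours. Each term is $\pm\det(\omega^{hc})_{h\leq\sigma,\,c\in T}$
times a determinant with one block for each colour. The block of colour $c$ has
$B^c_{n+1}=k_{n,c}+\sigma_c$ columns. It has $k_{n,c}+1$ rows if $c\in T$ and
$k_{n,c}$ rows otherwise. Only $T=\{c:\sigma_c=1\}$ contributes, and its
coefficient is a nonzero Vandermonde determinant. The blocks are Vandermonde
determinants too, so that \eqref{Eq_last} is a nonzero constant times
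\[
\prod_c\Big(\Delta\big(\z{n,c}\big)\prod_i\big(1-\z{n,c}_i\big)^{\sigma_c}\Big).
\]
Finally we symmetrise, first within each colour using \eqref{Eq_strings} for
$(A^c,B^c)$, and then over the colourings. The result is \eqref{Eq_cover}.
\end{proof}

\section{Proof of Theorem~\ref{Thm_main}}\label{Sec_main}

Write $\alpha_r=\alpha^0_r+\nu_r$ with $\alpha^0_r:=(m_r-1)\gamma$, and define,
again with principal branches,
\[
\Psi_\nu(z):=\prod_{r=1}^n\bigg(\prod_{i\neq j}
\Big(1-\frac{\z r_i}{\z r_j}\Big)^\gamma
\prod_i\big(\z r_i\big)^{-\nu_r}\big(1-\z r_i\big)^{-\beta_r}\bigg)
\prod_{r=1}^{n-1}\prod_{i,j}\Big(1-\frac{\z r_i}{\z{r+1}_j}\Big)^{-\gamma}.
\]
On $\mathcal L$ we have $\Psi_\nu=\Phi$. Let $\mathbb T$ be the torus
$|\z r_i|=\rho_r$.

\subsection{The integral over a torus}

\begin{lemma}\label{Lem_split}
The gamma functions in the numerator and denominator of $S_{A,B}(0,\beta;0)$
are exactly those of $\prod_cS_{A^c,B^c}(0,\beta;0)$, where each factor is
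taken at level one.
\end{lemma}

\begin{proof}
Suppose that $\ell$ nonnegative integers $N_c$ have sum $N$ and differ pairwise
by at most $1$. Then the union of the sets $\{1,\dots,N_c\}$ is the multiset
$\{\ce{j/\ell}:1\leq j\leq N\}$. Applying this with $N_c=m_{r,c}$,
$N_c=k_{n,c}+\sigma_c=B^c_{n+1}-A^c_{n+1}$ and $N_c=\sigma_c$ accounts for the
first line of \eqref{Eq_S}. In the second line write $A_r-j=\ell h+c$. Then
$B^c_r\leq h<A^c_r$, and $\ce{(A_r-C-j+1)/\ell}=h-C^c+1$ for every integer $C$.
This matches the level-one factor with index $A^c_r-h$.
\end{proof}

\begin{proposition}\label{Prop_torus}
Let $(A,B)$ be admissible with $B_r\geq A_{r+1}$ for $1\leq r\leq n$. For
$\gamma\geq0$ and real $\beta\notin\mathbb Z+\gamma\mathbb Z$,
\[
I(\gamma):=\int_{\mathbb T}\Psi_0(z)R_{A,B}(z)\,\DD z
=S_{A,B}(\alpha^0,\beta;\gamma).
\]
\end{proposition}

\begin{proof}
In Proposition~\ref{Prop_Z} take
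\[
a_r=B_r-A_{r+1},\qquad q=\omega e^{-\varepsilon},\qquad t=qQ^\gamma,\qquad
b=q^{-\sigma}Q^\beta,
\]
and call the result $Z(\gamma)$. By \eqref{Eq_lim1},
\[
\frac{(y;q)_\infty}{(ty;q)_\infty}\to(1-y)(1-y^\ell)^\gamma,\qquad
\frac{(bx;q)_\infty}{(x;q)_\infty}\to f(x)(1-x^\ell)^{-\beta}.
\]
Since $a_r+m_r=A_r-A_{r+1}$, the integrand of $Z(\gamma)$ tends almost
everywhere to $\Psi_0(z)\varphi_{A,B}(x)\prod_if(\x n_i)$. It remains bounded by
\eqref{Eq_bound}. The covering $z=x^\ell$ preserves normalised Haar measure, so
Proposition~\ref{Prop_cover} gives
\begin{equation}\label{Eq_ZI}
\lim_{\varepsilon\downarrow0}Z(\gamma)=\kappa I(\gamma).
\end{equation}

First let $\gamma=0$ and $\ell=1$, so that $\kappa=1$. Every factor in
\eqref{Eq_Z} is then of the form $(q^u;q)_\infty$. The numerator and
denominator have equally many factors, and their exponents $u$ have equal sums.
In the limit each factor may therefore be replaced by $1/\Gamma(u)$, which gives
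$I(0)=S_{A,B}(0,\beta;0)$.

Next let $\gamma=0$ and let $\ell$ be arbitrary. By \eqref{Eq_R} the integral
$I(0)$ is the product of the level-one integrals for the pairs $(A^c,B^c)$,
which also satisfy $B^c_r\geq A^c_{r+1}$. By Lemma~\ref{Lem_split} we again have
$I(0)=S_{A,B}(0,\beta;0)$, and this number is nonzero.

For general $\gamma$ we apply \eqref{Eq_lim2} factor by factor to
$Z(\gamma)/Z(0)$. With $i=k_{r-1}+j$, the arguments in \eqref{Eq_Z} are
\begin{align*}
q^{a_{r,s}+1}t^{k_s-i}&=q^{A_r-A_{s+1}-j+1}Q^{(k_s-i)\gamma},&
bt^{1-i}&=q^{1-\sigma-i}Q^{\beta-(i-1)\gamma},\\
q^{a_{r,s-1}}t^{k_s-i+1}&=q^{A_r-B_s-j+1}Q^{(k_s-i+1)\gamma},&
bq^{a_{r,n}}t^{1-i}&=q^{A_r-B_{n+1}-j+1}Q^{\beta-(i-1)\gamma}.
\end{align*}
The powers of $\ell(1-Q)$ cancel within each fraction in \eqref{Eq_Z}. Using
$\alpha^0_{r,s}=(k_s-k_{r-1}-s+r-1)\gamma$, we obtain
\[
\frac{Z(\gamma)}{Z(0)}\to
\frac{S_{A,B}(\alpha^0,\beta;\gamma)}{S_{A,B}(0,\beta;0)}.
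\]
Here the factors $\Gamma(j\gamma+\ce{j/\ell})$ of \eqref{Eq_S} come from the
denominators with $s=r$. By \eqref{Eq_ZI} and $\kappa\neq0$, the same limit is
$I(\gamma)/I(0)$.
\end{proof}

For $\nu\in\mathbb Z^n$, let $(A',B')$ be obtained by adding
$\ell(\nu_r+\dots+\nu_n)$ to $A_r$ and $B_r$ for each $r\leq n$. This pair is
admissible, and
\[
R_{A',B'}=R_{A,B}\prod_{r,i}\big(\z r_i\big)^{-\nu_r},\qquad
S_{A',B'}(\alpha^0,\beta;\gamma)=S_{A,B}(\alpha^0+\nu,\beta;\gamma).
\]
Therefore, for every admissible pair and all large integers
$\nu_1,\dots,\nu_n$,
\begin{equation}\label{Eq_integer}
\int_{\mathbb T}\Psi_\nu R_{A,B}\,\DD z=S_{A,B}(\alpha^0+\nu,\beta;\gamma).
\end{equation}

\subsection{From the torus to vertical lines}

Fix $\gamma>1$ and real $\beta\notin\mathbb Z+\gamma\mathbb Z$, and put
$F:=\Psi_\nu R_{A,B}$. We integrate $F$ over the contours
$\z r_i=\rho_rw(y^{(r)}_i)$, $y^{(r)}_i\in\mathbb R$, where $w$ is one of the
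curves
\[
w(y)=\frac{1+\ii y}{1-\ii\eta y}\quad(0\leq\eta\leq1),\qquad
w(y)=1+M|y|+\ii y\quad(M\geq0).
\]
The choice $\eta=1$ gives $\mathbb T$, while $\eta=0$ and $M=0$ give
$\mathcal L$. Each curve meets every ray from the origin at most once. Hence no
branch cut is met, and $F$ is holomorphic near each point of the contour at
which the variables of each node are distinct.

We have $|w|\geq1$. The curves $\rho_1w,\dots,\rho_nw$ and the point $1$ stay at
positive distance from one another, uniformly in $\eta$ and locally uniformly in
$M$. As $\gamma>1$, the function $F$ vanishes when two variables of one node
coincide. Moreover, $F$ and its first derivatives are
$O\big(\prod_{r,i}|w(y^{(r)}_i)|^{N-\Re\nu_r}\big)$, with $N$ independent of
$\nu$, $\eta$ and $M$.

Let $\tau$ be $\eta$ or $M$, and label all variables by a single index. Then,
almost everywhere,
\[
\frac{\partial}{\partial\tau}\Big(F\prod_aw'(y_a)\Big)
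=\sum_a\frac{\partial}{\partial y_a}
\Big(F\,\frac{\partial w(y_a)}{\partial\tau}\prod_{b\neq a}w'(y_b)\Big),
\]
and the $a$th bracket is locally Lipschitz in $y_a$. Thus the integral does not
depend on $M$ if all $\Re\nu_r$ are large. If $\nu\in\mathbb Z^n$, it does not
depend on $\eta\in(0,1]$ either, since the curves are then closed and the terms
at $y_a=\pm\infty$ cancel. For large $\nu_r$ we may let $\eta\to0$ by dominated
convergence, because $|w'/w^2|\leq2/(1+y^2)$. So \eqref{Eq_integer} proves
\eqref{Eq_main} for all large integers $\nu_1,\dots,\nu_n$.

Now compute the left side of \eqref{Eq_main} on the contour with $M=k_n+1$,
where $|\arg w|<1/M$. For $N_0$ large and all $\Re\nu_r\geq N_0$, it is
holomorphic in $\nu$ and bounded by a constant times
$\prod_r\rho_r^{-k_r\Re\nu_r}e^{|\operatorname{Im}\nu_r|}$. By Stirling's
formula the right side is holomorphic and of polynomial growth in the same
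region. Carlson's theorem \cite[\S5.8]{Titchmarsh} states that a holomorphic
function of exponential type in a right half-plane, of type less than $\pi$ on
the boundary, is zero if it vanishes at the integers there. Applying it to
$\nu_1,\dots,\nu_n$ in turn proves \eqref{Eq_main} for our $\beta$ and $\gamma$.
Analytic continuation in these two parameters completes the proof.\qed

\section{Proof of Theorem~\ref{Thm_complex}}\label{Sec_complex}

The idea of comparing Selberg-type integrals through integration by parts goes
back to Aomoto \cite{Aomoto}. The rational functions used below are close to the
logarithmic forms of Schechtman and Varchenko \cite{SV}, and the computation in
Lemma~\ref{Lem_closed} is modelled on the action of Dunkl operators on the
nonsymmetric Cauchy kernel of \cite{Sahi}.

\subsection{Integration by parts}

In this section $a,a',b,b'$ denote individual variables $\z r_i$, and $s_{ab}$
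interchanges $a$ and $b$. For $a$ at node $r$, the logarithmic derivative of
$\Phi$ is
\begin{equation}\label{Eq_log}
\Lambda_a:=-\frac{\alpha_r}a+\frac{\beta_r}{1-a}
+\gamma\bigg(\sum_b\frac2{a-b}-\sum_{a'}\frac1{a-a'}\bigg),
\end{equation}
where $b$ runs over the other variables of node $r$ and $a'$ over those of the
adjacent nodes.

A \emph{link} is a factor $1/(a'-a)$ with $a$ at some node $r$ and $a'$ at node
$r+1$. A \emph{forest} is a product $\Omega=\Omega_1\cdots\Omega_{n-1}$, where
$\Omega_r$ is a product of links between nodes $r$ and $r+1$ in which no
variable occurs twice. We put $\Omega_0=\Omega_n=1$. The links divide the
variables into paths, possibly of one vertex, which we call \emph{strings}. A
string is \emph{complete} if it reaches node $n$.

Let $\mathcal F_d$ be the $\mathbb Q$-span of the functions $\Sym(g\Omega)$,
with $g$ a polynomial and $\deg(g\Omega)\leq d$, where a link has degree $-1$.
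This space is finite-dimensional. Let $T:=\prod_{r,i}\z r_i$. By \eqref{Eq_R}
and \eqref{Eq_strings}, there are $N$ and $d$ such that $T^N$ and $T^NR_{A,B}$
both lie in $\mathcal F_d$.

Given a string $\pi$ of $\Omega$, put $v(u):=u(1-u)$ if $\pi$ is complete and
$v(u):=u$ otherwise. For $\deg(g\Omega)+\deg v-1\leq d$, we call
\begin{equation}\label{Eq_rel}
\Sym\sum_{a\in\pi}\Big(\frac{\partial}{\partial a}+\Lambda_a\Big)
\big(v(a)g\Omega\big)
\end{equation}
a \emph{relation}. It is an affine function of $(\alpha,\beta,\gamma)$.

\begin{lemma}\label{Lem_closed}
Every relation lies in $\mathcal F_d\otimes\mathbb Q[\alpha,\beta,\gamma]$.
\end{lemma}

\begin{proof}
All terms below have degree at most $d$. A link has both ends in $\pi$ or
neither. Hence $\sum_av(a)\partial/\partial a$ multiplies it by $0$ or by the
polynomial $-(v(a')-v(a))/(a'-a)$. The poles of the first two terms in
\eqref{Eq_log} are cancelled by $v$. It remains to treat the coefficient of
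$\gamma$.

For $a$ at node $r$ or $r+1$, set
\[
\delta_a\Omega_r:=\sum_b\frac{\Omega_r-s_{ab}\Omega_r}{a-b}
-\sum_{a'}\frac{\Omega_r}{a-a'}.
\]
Here $b$ runs over the other variables at the node of $a$, and $a'$ over the
variables at the other of these two nodes. Nodes $0$ and $n+1$ have no
variables. Partial fractions give the following two rules.
\begin{enumerate}
\item If $a$ does not occur in $\Omega_r$, the terms belonging to the two ends
of a link cancel. Thus $\delta_a\Omega_r=-\sum\Omega_r/(a-a')$, summed over the
$a'$ that do not occur in $\Omega_r$.
\item If $1/(a'-a)$ is a link of $\Omega_r$, then
\[
\delta_a\Omega_r=-\delta_{a'}\Omega_r=\frac1{a'-a}\sum\Omega',
\]
where $\Omega'$ runs over the distinct products among $\Omega_r$, the
$s_{ab}\Omega_r$ and the $s_{a'b'}\Omega_r$.
\end{enumerate}
In the second rule, the contribution of a further link $1/(b'-b)$ is computed
from
\[
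\Omega_r-s_{ab}\Omega_r=-\frac{(a-b)(a'-b')}{(a'-b)(b'-a)}\,\Omega_r.
\]

Now let $a\in\pi$ be at node $r$. The product of $\Omega_{r-1}\Omega_r$ with the
coefficient of $\gamma$ in $\Lambda_a$ is
\begin{equation}\label{Eq_three}
(\delta_a\Omega_{r-1})\Omega_r+\Omega_{r-1}(\delta_a\Omega_r)
+\sum_b\frac{(s_{ab}\Omega_{r-1})\Omega_r+\Omega_{r-1}(s_{ab}\Omega_r)}{a-b}.
\end{equation}
We must multiply this by $v(a)g$ and the remaining links, sum over $a\in\pi$,
and symmetrise. Each numerator in the last sum is invariant under $s_{ab}$.
Under $\Sym$ we may therefore replace $v(a)g/(a-b)$ by the polynomial
$\big(v(a)g-v(b)s_{ab}g\big)/(2(a-b))$, and these terms lie in $\mathcal F_d$.

Consider the first two terms of \eqref{Eq_three}. The outward term at either
end of $\pi$ is a signed sum of forests, by the first rule. The other terms
pair up along the links of $\pi$. By the second rule, each pair gives the
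polynomial $g\,(v(a)-v(a'))/(a'-a)$ times a sum of forests.
\end{proof}

\begin{proposition}\label{Prop_reduce}
Over $\mathbb Q(\alpha,\beta,\gamma)$, the relations span a subspace of
$\mathcal F_d$ of codimension at most one. If $\alpha_r$ is replaced by
$\alpha_r+N$ in \eqref{Eq_log}, this subspace contains
$T^N(R_{A,B}-S_{A,B}/S_0)$.
\end{proposition}

\begin{proof}
Set $\alpha_1=\dots=\alpha_n=\tau$. The coefficient of $-\tau$ in
\eqref{Eq_rel} is $\Sym\big(g\Omega\sum_{a\in\pi}v(a)/a\big)$. Let
$U\subseteq\mathcal F_d$ be the span of these coefficients. Taking leading
coefficients in $\tau$ of minors shows that the relations have rank at least
$\dim U$.

If $\Omega$ has an incomplete string, then $\Sym(g\Omega)\in U$ whenever
$\deg(g\Omega)\leq d$. Suppose instead that all strings of $\Omega$ are
complete, and let $\deg(g\Omega)<d$. For $a$ and $b$ in one string,
$(a-b)\Omega$ is a signed sum of forests with one link removed, and each of
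these has an incomplete string. Since
$\Sym\big(g\Omega\sum_{a\in\pi}(1-a)\big)\in U$, it follows that
$\Sym((1-a)g\Omega)\in U$ for every variable $a$. So, modulo $U$, a polynomial
multiplying $\Omega$ may be replaced by its value at $(1,\dots,1)$. All forests
having only complete strings are permutations of one another. Hence $U$ has
codimension at most one, which proves the first claim.

Consequently, some nontrivial combination $p_0T^N+p_1T^NR_{A,B}$, with
$p_0,p_1\in\mathbb Q(\alpha,\beta,\gamma)$, lies in the span of the relations
with parameters $\alpha_r+N$. For $\gamma>1$ and large $\alpha_r$, the
functional $F\mapsto\int_{\mathcal L}\Phi T^{-N}F\,\DD z$ annihilates these
relations, because the integrand is a sum of derivatives of decaying
continuously differentiable functions. Theorem~\ref{Thm_main} and \eqref{Eq_S0}
give $p_0S_0+p_1S_{A,B}=0$. Thus $p_1\neq0$, and the second claim follows.
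\end{proof}

\subsection{Complex integrals}

Let $w_\zeta:=\prod_a(1+|a|^2)^{-\zeta}$ and $\epsilon:=1/(4K^2+1)$. Consider
\begin{equation}\label{Eq_general}
\int_{\mathbb C^K}|\Phi|^2\,g(z)\Omega(z)\,h(\bar z)\Omega'(\bar z)\,
\psi\,w_\zeta\,\DD^2z,
\end{equation}
where $g,h$ are Laurent polynomials, $\Omega,\Omega'$ are forests, and $\psi$ is
a smooth function on $(\mathbb P^1)^K$.

\begin{lemma}\label{Lem_cont}
The integral \eqref{Eq_general} converges absolutely if
$-\epsilon<\Re\gamma<0$, $\Re\beta<0$, the $\Re\alpha_r$ are sufficiently
negative, and $\Re\zeta$ is sufficiently large in terms of the other
parameters. This remains true if $\Omega$ is multiplied by $1/(a-b)$, with $a$
and $b$ in different strings of $\Omega$. The integral continues
meromorphically to all $(\alpha,\beta,\gamma,\zeta)$, and the hyperplane
$\zeta=0$ is not contained in its polar set.
\end{lemma}

\begin{proof}
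Pull back to the moduli space $\overline{\mathcal M}_{0,K+3}$ of stable
rational curves marked by $0,1,\infty$ and the variables. It is smooth and
compact, and its boundary has normal crossings \cite{Knudsen}. The boundary
divisors correspond to sets $S$ of variables that collide, either at a general
point (with $|S|\geq2$) or at one of $0,1,\infty$. In local coordinates $u_i$
adapted to the boundary, the integrand is a smooth function times
\begin{equation}\label{Eq_local}
\prod_i|u_i|^{2s_i}u_i^{e_i}\bar u_i^{e'_i}\,\frac{\dd^2u_i}{|u_i|^2},
\end{equation}
with integers $e_i,e'_i$ and linear forms $s_i$ in the parameters. It is
integrable if $2\Re s+e+e'>0$ for every divisor.

Let $S$ contain $d_r$ variables of node $r$, and put
$\theta:=\sum_rd_r(d_r-1)-\sum_{r<n}d_rd_{r+1}$. Then $|\theta|\leq K^2$. For a
collision at a general point, $s=\gamma\theta$, while $e+1$ and $e'+1$ are the
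numbers of connected components of the graphs of $\Omega$ and $\Omega'$
restricted to $S$. So $e\geq0$, and this persists with the additional factor,
since the graph of $\Omega$ acquires no cycle. If $e'\geq1$, the condition
holds because $|\Re\gamma|<\epsilon$. If $e'=0$, then $S$ is a segment of a
string. In that case $\theta=1-|S|<0$, and the condition holds because
$\Re\gamma<0$. For a collision at $1$ we have $s=\gamma\theta-\beta d_n$ and
$e,e'\geq1$, so the condition holds again. At $0$ and $\infty$ it is ensured by
the choice of $\alpha$ and $\zeta$.

As in \cite{Atiyah}, a partition of unity and \eqref{Eq_local} give the
meromorphic continuation. Its poles lie on hyperplanes $s\in\mathbb Z$, for the
forms $s$ that are not identically zero. Such a form involves $\zeta$ only for
a collision at $\infty$, and then it also contains the nonzero term
$\sum_rd_r\alpha_r$. So none of these hyperplanes is $\zeta=0$.
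\end{proof}

For $F,G\in T^{-N}\mathcal F_d$, let $J(F,G)$ be the value at $\zeta=0$ of the
continuation of $\int|\Phi|^2F(z)G(\bar z)w_\zeta\,\DD^2z$. This is a symmetric
bilinear form, and $J(F,F)=J(F)$ for the two functions in \eqref{Eq_J}.

We claim that $J(T^{-N}H,G)=0$ for every relation $H$ with parameters
$\alpha_r+N$. In the notation of \eqref{Eq_rel}, put
\[
X:=\sum_{a\in\pi}v(a)\frac{\partial}{\partial a},\qquad
\Theta:=|\Phi|^2\,T^{-N}g\,\Omega\;G(\bar z)\,w_\zeta.
\]
Let $L$ run over the linear factors that occur in $\Phi$. Each $XL/L$ is a
polynomial, or is $v(a)/(a-b)$ with $a\in\pi$ and $b\notin\pi$. By
Lemma~\ref{Lem_cont}, $\Theta\,XL/L$ is integrable in a region of the kind
described there.

Multiply $\Theta$ by $\prod_L\chi(|L|/\varepsilon)$, where $\chi$ is smooth,
zero on $[0,1]$ and one on $[2,\infty)$. The product is smooth, and for large
$\Re\zeta$ there are no boundary terms at infinity. The terms in which $X$
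falls on the cut-off are bounded by a constant times
$\sum_L\int_{|L|\leq2\varepsilon}|\Theta\,XL/L|$, which tends to zero with
$\varepsilon$. Hence
$\int\sum_{a\in\pi}\frac{\partial}{\partial a}(v(a)\Theta)\,\DD^2z=0$. After
symmetrisation, this says
\[
\int|\Phi|^2\,T^{-N}H(z)G(\bar z)\,w_\zeta\,\DD^2z
=\zeta\,k_1!\cdots k_n!\int\Theta
\sum_{a\in\pi}\frac{v(a)}a\,\frac{|a|^2}{1+|a|^2}\,\DD^2z.
\]
The integral on the right is a sum of integrals of the form
\eqref{Eq_general}, so it has no pole along $\zeta=0$. The claim follows.

By Proposition~\ref{Prop_reduce} we now have
$J(R_{A,B},G)=(S_{A,B}/S_0)\,J(1,G)$. Taking first $G=R_{A,B}$ and then $G=1$
proves Theorem~\ref{Thm_complex}.\qed

\medskip

It remains to justify the passage to \eqref{Eq_closed}. Shifting $x$ by an
integer $e$ multiplies $\Gamma(x)/\Gamma(1-x)$ by
$(-1)^e(\Gamma(x+e)/\Gamma(x))^2$, so only a sign has to be checked. Consider
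the sum of the arguments in the numerator of \eqref{Eq_S} minus the sum of
those in the denominator. The identity
\[
\sum_{r=1}^n\binom{m_r+1}2+\binom{k_n}2
+\sum_{1\leq r\leq s\leq n}m_rm_{s+1}=0
\]
shows that this difference does not depend on $(\alpha,\beta,\gamma)$, and that
it equals $-K$ at level one. It is therefore $-K$ for $S_0$ and, by
Lemma~\ref{Lem_split}, also for $S_{A,B}$. Consequently
$S^{\mathbb C}_{A,B}/S^{\mathbb C}_0=(S_{A,B}/S_0)^2$, as required.

\end{document}
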